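\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Eu}{\mathbb{E}^u_-}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Mor}{\operatorname{Mor}}

\begin{document}

\title{Conjugate points and the Morse index of coupled bistable fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unstable eigenvalues of a stationary wave in a gradient reaction-diffusion system can be counted by counting conjugate points. Beck and Jaquette gave a criterion for stopping this count at a finite point, assuming distinct asymptotic eigenvalues, exponential convergence and a simple kernel. They applied it, with computer assistance, to three coupled bistable equations at four parameter values. We give a stopping criterion that needs none of these assumptions, together with an optimal bound on the position of the last conjugate point. We then treat the chain of $n$ bistable equations on the whole parameter range in which the essential spectrum is stable. There is a unique symmetric front, and it is stable exactly when no coupling is positive. If $p\ge1$ couplings are positive, the number of unstable eigenvalues lies between $\lceil p/2\rceil$ and $n-1$, and each of these values occurs for each sign pattern. The number equals $p$ under an explicit condition that does not involve $n$ and covers the parameters of Beck and Jaquette. No proof uses a computer.
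\end{abstract}

\section{Introduction}

When the essential spectrum of a stationary wave is stable, its spectral stability is decided by the number of unstable eigenvalues of the linearization. For a scalar reaction-diffusion equation, Sturm-Liouville theory reads this number off from the zeros of the derivative of the wave. For a system with gradient nonlinearity the eigenvalue problem is
\begin{equation}\label{E:eval}
\lambda u=Du_{xx}+\cM(x)u=:\cL u,\qquad u\in\R^n,\quad x\in\R,
\end{equation}
with $D=\operatorname{diag}(d_1,\dots,d_n)>0$ and $\cM$ symmetric, and zeros are replaced by conjugate points \cite{BCJ}; see \cite{OZ} for a recent general version. Write $\Mor$ for the number of positive eigenvalues of $\cL$ on $L^2(\R)$. Let $\Eu$ be the space of solutions of $\cL u=0$ with $(u,u')\to0$ as $x\to-\infty$. Let the columns of $A_1(x)$ form a basis of $\Eu$, and put $A_2=DA_1'$. A point $s$ is \emph{conjugate} if $A_1(s)$ is singular, and its multiplicity is $\dim\ker A_1(s)$. We write $N(\Omega)$ for the number of conjugate points in $\Omega\subset\R$, with multiplicity.

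Beck and Jaquette \cite{BJ} made this count rigorous in practice. Their main analytical result \cite[Theorem 2]{BJ} is a checkable condition under which there is no conjugate point in $[L_+,\infty)$. It assumes that $\cM$ converges exponentially to negative definite limits with distinct eigenvalues, and that $\ker\cL$ is one-dimensional. It also requires an asymptotic description of the growing and decaying solutions at $+\infty$. Beck, Jaquette and Pieper \cite{BJP} extended the method to the Swift-Hohenberg equation, where they overcome resonances in the corresponding vector bundles. We assume only the following.

\begin{Hypothesis}\label{H}
The matrix $\cM$ is bounded, measurable and symmetric. There are $\nu>0$ and $-L_-\le L_0$ such that $\cM(x)\le-\nu^2D$ for $x\notin(-L_-,L_0)$.
\end{Hypothesis}

\begin{Theorem}\label{T:tail}
Assume Hypothesis \ref{H}. Then $\dim\Eu=n$ and $A_1^TA_2$ is symmetric. Let $d(L)$ be the number of nonpositive eigenvalues of $A_1(L)^TA_2(L)$.
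\begin{enumerate}
\item[(i)] There is no conjugate point in $(-\infty,-L_-]$, and $\Mor=N(\R)$.
\item[(ii)] For every $L\ge L_0$,
\[
N([L,\infty))+\dim\ker\cL\le d(L).
\]
Moreover $d$ is nonincreasing on $[L_0,\infty)$, and $d(L)=\dim\ker\cL$ for all large $L$.
\item[(iii)] If $\lambda_*$ is the smallest positive eigenvalue and $d_{\max}=\max_i d_i$, then every conjugate point $s$ satisfies
\begin{equation}\label{E:sharp}
s<L_0+\frac1\nu\operatorname{arsinh}\Big(\nu\sqrt{d_{\max}/\lambda_*}\Big).
\end{equation}
This bound is optimal, already for $n=1$.
\end{enumerate}
\end{Theorem}

Suppose that $k$ independent elements of $\ker\cL$ are known, for instance from symmetries. By (ii), one may stop at any $L\ge L_0$ at which $A_1^TA_2$ has $n-k$ positive eigenvalues. This open condition excludes further conjugate points, and it also \emph{proves} that $\dim\ker\cL=k$. Conversely, if $\dim\ker\cL=k$ then the condition is eventually met.

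The second result of \cite{BJ} concerns the chain
\begin{equation}\label{E:chain}
\partial_tu_i=\partial_x^2u_i+b_if(u_i)+c_{i-1}g(u_i,u_{i-1})+c_ig(u_i,u_{i+1}),\qquad 1\le i\le n,
\end{equation}
where $f(u)=u(u-\frac12)(1-u)$, $g(u,w)=w(1-w)(u-\frac12)$ and $c_0=c_n=0$. We take $c_1,\dots,c_{n-1}\neq0$, since otherwise the chain splits. Let $p$ be the number of positive $c_i$. For $n=3$, $b=(1,.98,.96)$ and $c=(\pm.04,\pm.02)$, validated numerics are used in \cite[Theorem 5]{BJ} to produce a front from $(0,0,0)$ to $(1,1,1)$ with $\Mor=p$.

Let $B$ be the symmetric tridiagonal matrix with diagonal $(b_i)$ and off-diagonal $(c_i)$. The linearization at either end state is $\partial_x^2-B/2$. Thus the essential spectrum lies in the open left half plane exactly when $B$ is positive definite, and it is natural to ask whether $\Mor=p$ throughout this range. The answer is no, and the next theorem says exactly which values occur. Call a stationary solution a \emph{symmetric front} if, for each $i$, we have $u_i(-x)=1-u_i(x)$, $u_i(x)>\frac12$ for $x>0$, and $u_i(+\infty)=1$.

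\begin{Theorem}\label{T:all}
For every $n$ and every positive definite $B$, equation \eqref{E:chain} has exactly one symmetric front. Its linearization has the following properties.
\begin{enumerate}
\item[(i)] If $p=0$, then $\Mor=0$ and zero is a simple eigenvalue.
\item[(ii)] If $p\ge1$, then $\lceil p/2\rceil\le\Mor\le n-1$.
\item[(iii)] Prescribe the signs of $c_1,\dots,c_{n-1}$, with $p\geq1$, and an integer $m$ with $\lceil p/2\rceil\le m\le n-1$. There is a positive definite $B$ with these signs for which $\Mor=m$ and zero is a simple eigenvalue.
\end{enumerate}
\end{Theorem}

In particular $\Mor=p$ always holds when $n=2$. For larger $n$ it holds when the coupling is moderate. Put
\[
\gamma_i=\frac{c_i}{\sqrt{b_ib_{i+1}}},\qquad \gamma_0=\gamma_n=0,\qquad \sigma=\max_{1\le i\le n}\big(|\gamma_{i-1}|+|\gamma_i|\big).
\]

\begin{Theorem}\label{T:count}
Let $n$ and $b_1,\dots,b_n>0$ be arbitrary. If $\sigma\le1/16$, then $B$ is positive definite, the symmetric front has $\Mor=p$, and zero is a simple eigenvalue. The statement is false if $1/16$ is replaced by any number greater than $1/\sqrt2$.
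\end{Theorem}

The parameters of \cite{BJ} have $\sigma<0.0611$, so Theorem \ref{T:count} contains the statement of \cite[Theorem 5]{BJ}. No restriction is placed on the ratios $b_i/b_{i+1}$. We do not determine the best constant.

Several of our tools are classical. The identity $\Mor=N(\R)$ is the Morse index theorem, and we recall its proof \cite{Smale} only because Hypothesis \ref{H} is weaker than the hypotheses of \cite{BCJ}. Theorem \ref{T:tail}(ii) is a form of Dirichlet-Neumann bracketing, and monotone quadratic forms are a standard route to dichotomies \cite{Coppel}. Uniqueness of the front follows from the convexity argument of Brezis and Oswald \cite{BO}, in the form of the splitting in \cite{LM}. We also use Courant's nodal domain argument and Bogomolny's completion of squares \cite{Bog}. That the sign of the coupling governs stability is known for symmetric vortices in two-component Ginzburg-Landau systems \cite{AG}. Morse indices of synchronized solutions of focusing Schr\"odinger systems are studied in \cite{BHW}. For a different computer-assisted treatment of kernels forced by symmetry, on periodic domains, see \cite{vdBB}.

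Theorem \ref{T:tail} is proved in \S\ref{S:tail}. Theorems \ref{T:all} and \ref{T:count} are proved in \S\ref{S:all} and \S\ref{S:count}, and \S\ref{S:future} lists what remains open.

\section{Locating the conjugate points}\label{S:tail}

Write $|u|_D^2=\langle Du,u\rangle$ and
\[
\fq(u)=\int_\R|u'|_D^2-\langle\cM u,u\rangle,\qquad P_x(u,w)=\langle u(x),Dw'(x)\rangle,\qquad P_x(u)=P_x(u,u).
\]
The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. By Hypothesis \ref{H} the essential spectrum of $\cL$ is negative and bounded away from zero, so $\Mor$ is finite and equals the index of $\fq$. If $\cL u=0$, then outside $(-L_-,L_0)$
\begin{equation}\label{E:mono}
\frac{d}{dx}P_x(u)=|u'|_D^2-\langle\cM u,u\rangle\ge|u'|_D^2+\nu^2|u|_D^2 .
\end{equation}
Thus $P_x(u)$ is strictly increasing on each tail if $u\ne0$. It is bounded on a tail if and only if $u\in H^1$ there, and by the equation this holds if and only if $(u,u')\to0$.

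\subsection{The left endpoint}

\begin{proof}[Proof of Theorem \ref{T:tail}(i)]
The form $\fq$ is coercive on $(-\infty,-L_-)$. By the Lax-Milgram lemma, $u\mapsto u(-L_-)$ is therefore a bijection from $\Eu$ to $\R^n$. For $u,w\in\Eu$ the difference $P_x(u,w)-P_x(w,u)$ is constant in $x$, and hence zero. So $P_x$ is a symmetric form on $\Eu$, with matrix $A_1^TA_2$. By \eqref{E:mono} it is positive definite for $x\le-L_-$, so no such $x$ is conjugate.

For $s>-L_-$ consider $\fq$ on $H_0^1(-\infty,s)$. Minimizing over the left tail, with $u(-L_-)$ fixed, gives a form on the compact interval $[-L_-,s]$ with the same index and nullity. Its eigenvalues are continuous in $s$ and positive for $s$ near $-L_-$. They decrease strictly, by domain monotonicity and uniqueness for the initial value problem. The number of them that vanish at $s$ is $\dim\ker A_1(s)$. Hence
\begin{equation}\label{E:morse}
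N((-\infty,s))=\text{the index of $\fq$ on }H^1_0(-\infty,s).
\end{equation}
Compactly supported functions are dense in $H^1(\R)$, so letting $s\to\infty$ gives $N(\R)=\Mor$.
\end{proof}

\subsection{The right endpoint}

\begin{proof}[Proof of Theorem \ref{T:tail}(ii)]
Let $s_1<\dots<s_k$ be the conjugate points in $[L,\infty)$. Put $Z_j=\{u\in\Eu:u(s_j)=0\}$ and $Z_{k+1}=\ker\cL$. Choose $u_j\in Z_j$ and let $w_j=u_j+\dots+u_{k+1}$. Since $P_{s_j}$ is symmetric and $P_{s_j}(u_j,\cdot)=0$, we have $P_{s_j}(w_j)=P_{s_j}(w_{j+1})$. By \eqref{E:mono},
\[
P_L(w_1)\le P_{s_1}(w_1)=P_{s_1}(w_2)\le P_{s_2}(w_2)=\dots=P_{s_k}(w_{k+1})\le\lim_{x\to\infty}P_x(w_{k+1})=0 .
\]
If $w_1=0$ then equality holds throughout, and strict monotonicity forces every $w_j$ to vanish. The sum $Z_1+\dots+Z_{k+1}$ is therefore direct, and $P_L\le0$ on it. Its dimension is $N([L,\infty))+\dim\ker\cL$, which is thus at most $d(L)$.

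By \eqref{E:mono}, $d$ is nonincreasing. If $u\in\Eu\setminus\ker\cL$, then $P_L(u)\to+\infty$. Fix a complement of $\ker\cL$ in $\Eu$. The open sets $\{u:P_L(u)>0\}$ increase with $L$ and cover its unit sphere, so one of them contains the sphere. For that $L$ we have $d(L)\le\dim\ker\cL$.
\end{proof}

\begin{Remark}
The same proof applies to the Swift-Hohenberg operator $\cL=-(1+\partial_x^2)^2+V(x)$ of \cite{BJP}, with $V$ bounded and $V\le-\nu^2$ on the tails. There a point $s$ is conjugate if $u(s)=u'(s)=0$ for some nonzero $u\in\Eu$. Take
\[
P_x(u,w)=u'(w''+w)-u(w'''+w').
\]
This form is symmetric on $\Eu$, and $P_s(u,\cdot)=0$ when $u(s)=u'(s)=0$. For a solution, $\frac{d}{dx}P_x(u)=(u+u'')^2-Vu^2$. If $P_x(u)$ is bounded on a tail, then $u\in H^4$ there. Hence the left tail contains no conjugate point, and (ii) holds with $d(L)$ the number of nonpositive eigenvalues of $P_L$. No parameterization of the bundles at $+\infty$ is needed for this step.
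\end{Remark}

\subsection{An optimal a priori bound}

\begin{proof}[Proof of Theorem \ref{T:tail}(iii)]
Translate so that $L_0=0$. Put $\lambda=\lambda_*/d_{\max}$ and $\mu=\sqrt{\nu^2+\lambda}$. The right side of \eqref{E:sharp} is the number $\ell$ with $\nu\coth\nu\ell=\mu$. Define
\[
\chi(x)=e^{\mu x}\,\frac{\sinh\nu(\ell-x)}{\sinh\nu\ell}\quad\text{on }[0,\ell],\qquad \chi=0\quad\text{on }[\ell,\infty).
\]
Then $\chi(0)=1$, $\chi'(0)=0$, and on $[0,\ell]$ we have $\chi\chi'\le0$ and $\chi''=2\mu\chi'-\lambda\chi$.

Let $w\neq0$ lie in the span of the eigenfunctions with positive eigenvalues, so that $\fq(w)\le-\lambda\int|w|_D^2$. Let $u$ minimize
\[
\ft(u)=\int_0^\infty|u'|_D^2-\langle\cM u,u\rangle+\lambda|u|_D^2
\]
subject to $u(0)=w(0)$, and put $\rho=|u|_D$. Either $u=0$, or $\rho>0$ by the analogue of \eqref{E:mono}. In the latter case $Du''=(\lambda D-\cM)u$ and the Cauchy-Schwarz inequality give $\rho''\ge\mu^2\rho$. So $e^{-\mu x}(\rho'+\mu\rho)$ increases to zero, and $\rho'+\mu\rho\le0$. On $[0,\ell]$ it follows that
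\[
(\chi\chi'\rho^2)'=(\chi'^2-\lambda\chi^2)\rho^2+2\chi\chi'\rho(\rho'+\mu\rho)\ge(\chi'^2-\lambda\chi^2)\rho^2 .
\]
Integration gives $\int_0^\ell(\chi'^2-\lambda\chi^2)\rho^2\le0$. The equation for $u$ also gives $\ft(\chi u)=\ft(u)+\int\chi'^2\rho^2$.

Let $\tilde w$ equal $w$ for $x\le0$ and $\chi u$ for $x\ge0$. Since $\ft(u)\le\ft(w)$,
\[
\fq(\tilde w)\le\fq(w)+\lambda\int_0^\infty|w|_D^2\le-\lambda\int_{-\infty}^0|w|_D^2<0 .
\]
The last inequality is strict because $\fq$ is positive on functions supported in $[0,\infty)$. The map $w\mapsto\tilde w\in H_0^1(-\infty,\ell)$ is linear, so \eqref{E:morse} gives $N((-\infty,\ell))\ge\Mor=N(\R)$.

For optimality take $n=1$, $D=1$, any $\mu>\nu$, and $a=\pi/(4R)+\mu/R^2$ with $R$ large. Let $\cM$ equal $-R^2$ on $(-\infty,-a)$, $R^2$ on $(-a,0)$, and $-\nu^2$ on $(0,\infty)$. For bounded $\lambda\ge0$, the solution of \eqref{E:eval} that decays at $-\infty$ has no zero in $x\le0$. It satisfies
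\[
\frac{u'(0)}{u(0)}=-\omega\tan(\omega a-\vartheta)=-\mu+O(1/R),\qquad \omega=\sqrt{R^2-\lambda},\quad \omega\tan\vartheta=\sqrt{R^2+\lambda}.
\]
So there is one conjugate point and one positive eigenvalue. As $R\to\infty$, the eigenvalue tends to $\mu^2-\nu^2$, and the conjugate point tends to the root of $\nu\coth\nu s=\mu$. This gives equality in \eqref{E:sharp} in the limit.
\end{proof}

\section{Stable and unstable fronts for arbitrary coupling}\label{S:all}

Put $\phi_i=2u_i-1$ and $q_i=1-\phi_i^2$, and measure $x$ in units of $\sqrt8$. This multiplies the spectrum by $8$. A symmetric front becomes the odd extension of a solution of
\begin{equation}\label{E:ode}
\phi_i''+2\phi_i(Bq)_i=0,\qquad \phi_i(0)=0,\qquad\phi_i>0\ \text{ on }(0,\infty),\qquad \phi_i(\infty)=1 .
\end{equation}
From now on, integrals and norms are taken over $(0,\infty)$ unless limits are shown.

\subsection{Constructing the front}

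Any solution of \eqref{E:ode} converges exponentially, because the end state is hyperbolic. It also has $\phi_i'(0)>0$, because $\phi_i$ is a nontrivial solution of a linear equation. If $\xi(0)=0$ and $\xi\in H^1$ or $\xi-1\in H^1$, integration by parts gives
\begin{equation}\label{E:picone}
\int\xi'^2-2(Bq)_i\xi^2=\int\phi_i^2\big((\xi/\phi_i)'\big)^2 .
\end{equation}
Let $X$ be the set of $\psi$ with $\psi_i-1\in H^1$, $\psi_i(0)=0$ and $\psi_i\ge0$ for all $i$. For $\psi\in X$ put $q^\psi_i=1-\psi_i^2$ and $\cE(\psi)=\int|\psi'|^2+\langle Bq^\psi,q^\psi\rangle$.

\begin{Lemma}\label{L:exist}
Problem \eqref{E:ode} has a unique solution $\phi$. For every $\psi\in X$,
\begin{equation}\label{E:convex}
\cE(\psi)-\cE(\phi)\ge\int\langle B(q^\psi-q),q^\psi-q\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
On $X$ we have $|1-\psi_i|\le|q_i^\psi|$. So $\cE$ is coercive, and the direct method gives a minimizer. Replacing $\psi_i$ by $|\psi_i|$ does not change $\cE$, so the minimizer also minimizes without the sign constraint. It therefore solves the differential equation. A nonnegative component cannot have an interior zero, since that zero would be double.

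For any solution $\phi$ of \eqref{E:ode}, apply \eqref{E:picone} to $\psi_i$ and to $\phi_i$. This gives $\int|\psi'|^2-|\phi'|^2\ge-2\int\langle Bq,q^\psi-q\rangle$, which is \eqref{E:convex}. Applying \eqref{E:convex} to two solutions in both orders gives uniqueness.
\end{proof}

Let $\Phi=\operatorname{diag}(\phi_i)$ and $\cH=H^1((0,\infty),\R^n)$, and let $\cH_0=\{v\in\cH:v(0)=0\}$. The quadratic form of $-\cL$ on the half line is
\[
Q(v)=\int|v'|^2-2\sum_i(Bq)_iv_i^2+4\langle B\Phi v,\Phi v\rangle .
\]
It is the sum of a coercive form and a compact form. By \eqref{E:picone},
\begin{equation}\label{E:dir}
Q(\xi)=\int\sum_i\phi_i^2\big((\xi_i/\phi_i)'\big)^2+4\langle B\Phi\xi,\Phi\xi\rangle\qquad(\xi\in\cH_0),
\end{equation}
so $Q$ is positive definite, and hence coercive, on $\cH_0$. The coefficients of $\cL$ are even in $x$, and \eqref{E:dir} shows that $\cL$ is negative definite on odd functions. Thus \emph{$\Mor$ and $\dim\ker\cL$ are the index and the nullity of $Q$ on $\cH$}. The null space contains $\phi'$.

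Each $\phi_i'$ is analytic and has isolated zeros. Let $z_i$ be bounded, and either Lipschitz or constant between consecutive zeros of $\phi_i'$. Write $z\phi'=(z_i\phi_i')_i\in\cH$. Subtracting $Q(\phi',z^2\phi')=0$ from $Q(z\phi')$ gives
\begin{equation}\label{E:jacobi}
Q(z\phi')=\sum_i\int(\phi_i'z_i')^2-\sum_ic_i\int q_i'q_{i+1}'(z_i-z_{i+1})^2 ,
\end{equation}
where $z_i'$ is the pointwise derivative. For $x>0$, the product $q_i'q_{i+1}'$ has the sign of $\phi_i'\phi_{i+1}'$.

\subsection{Bounding the index}

\begin{proof}[Proof of Theorem \ref{T:all}(i)]
Let $v=\phi'$, with componentwise positive and negative parts $v^\pm$. Then $v^-\in\cH_0$. Since all $c_i<0$, we have $Q(v^+,v^-)\le0$. From $Q(v,v^-)=0$ we get $Q(v^-)\le0$, so $v^-=0$. The linearized equation now gives $v_i''\le Cv_i$, so $v_i>0$ by the strong maximum principle.

For smooth $w$ with bounded support, \eqref{E:jacobi} with $z_i=w_i/v_i$ expresses $Q(w)$ as a sum of nonnegative terms. By density and Fatou's lemma, $Q(w)$ is at least that sum for every $w\in\cH$. So $Q\ge0$, and $Q(w)=0$ only if all the $z_i$ equal one constant.
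\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}(ii)]
The space $\cH_0$ has codimension $n$, so the index and the nullity of $Q$ add up to at most $n$. Hence $\Mor\le n-1$.

For the lower bound, consider the points $(i,x)$ with $x\ge0$ and $\phi_i'(x)\neq0$. Link $(i,x)$ to $(i,x')$ if $\phi_i'$ has no zero between $x$ and $x'$. Link $(i,x)$ to $(i+1,x)$ if $c_i\phi_i'(x)\phi_{i+1}'(x)<0$. Call the resulting connected classes \emph{nodal domains}, and let $\ell$ be the number of them that meet $\{x=0\}$.

Take $z\neq0$ to be constant on each of $\ell-1$ of these domains and zero elsewhere. The first sum in \eqref{E:jacobi} vanishes. Wherever $z_i\neq z_{i+1}$ we have $c_iq_i'q_{i+1}'\ge0$. For some $i$ we have $z_i(0)\ne z_{i+1}(0)$. Then $c_i>0$, and the integrand is positive for small $x>0$. Hence $Q(z\phi')<0$, and $\Mor\ge\ell-1$.

Deleting the edges with $c_i>0$ divides $\{1,\dots,n\}$ into $p+1$ blocks. The points $(i,0)$ of one block lie in one nodal domain. Define $s_1=1$ and $s_{i+1}=-s_i\operatorname{sgn}c_i$. Then $s_i\phi_i'(x)$ has a fixed sign on each nodal domain, so adjacent blocks lie in different domains.

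Draw the links as segments in the half plane $x\ge0$. Paths in different domains are then disjoint, so their endpoints on the boundary cannot interlace. The nodal domains therefore give a noncrossing partition of the $p+1$ blocks in which no two neighbors share a part.

Such a partition of $M\ge1$ points on a line has at least $(M+1)/2$ parts, by induction on $M$. Indeed, suppose that the part containing the first point has $t$ elements. The other $M-t$ points fall into at least $t-1$ nonempty gaps, and every other part lies within one gap. So there are at least $1+\frac12\big((M-t)+(t-1)\big)=(M+1)/2$ parts. Thus $\ell\ge(p+2)/2$ and $\Mor\ge p/2$.
\end{proof}

\subsection{Realizing every index}

The examples are built by adding one very narrow component at a time. For $\beta\in\R^n$ and $K>0$ define the positive definite matrix and the form
\[
B_K=\begin{pmatrix}B+\beta\beta^T&K\beta\\K\beta^T&K^2\end{pmatrix},\qquad Q_\beta(v)=Q(v)-2\sum_i\beta_iv_i(0)^2 .
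\]
Lemma \ref{L:exist} and \eqref{E:dir} did not use that $B$ is tridiagonal, so they apply to $B_K$.

\begin{Proposition}\label{P:insert}
Suppose that $Q_\beta$ is nondegenerate on $\cH$, with index $m$. Then for all large $K$ the front of $B_K$ has $\Mor=m$ and a simple zero eigenvalue.
\end{Proposition}

\begin{proof}
\emph{Step 1: the limit of the front.} Consider an admissible pair $(\tilde\phi,\psi)$, where $\psi$ is the new component. Put $h=\beta\cdot q^{\tilde\phi}$ and $\tau=K(1-\psi^2)+h$. The energy associated with $B_K$ is $\cE(\tilde\phi)+\int\psi'^2+\tau^2$. Completing the square, it equals
\begin{equation}\label{E:bog}
\cE(\tilde\phi)+\|\psi'-\tau\|_2^2+\tfrac43K+2\sum_i\beta_i+2\int(1-\psi)h' .
\end{equation}
As a trial pair take $\tilde\phi=\phi$ and $\psi=\psi_0(1+h/(2K))$, where $\psi_0=\tanh Kx$. Then
\[
\psi'-\tau=-\tfrac12(1-\psi_0^2)h+\frac{\psi_0h'}{2K}+\frac{\psi_0^2h^2}{4K}.
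\]
Both $\|\psi'-\tau\|_2$ and $\|1-\psi\|_2$ are $O(K^{-1/2})$. So the minimal energy is at most $\cE(\phi)+\frac43K+2\sum\beta_i+o(1)$.

Now let $(\phi^K,\psi)$ be the front of $B_K$. Its energy is $O(K)$, so $\|\tau\|_2+\|h\|_2=O(K^{1/2})$. Therefore $\|1-\psi\|_2\le\|\tau-h\|_2/K=O(K^{-1/2})$. Sobolev's inequality gives $\|h'\|_2\le C(1+\cE(\phi^K))$. By \eqref{E:bog},
\[
(1-CK^{-1/2})\,\cE(\phi^K)+\|\psi'-\tau\|_2^2\le\cE(\phi)+o(1).
\]
Together with \eqref{E:convex}, this shows that $\|\psi'-\tau\|_2\to0$, that $\cE(\phi^K)\to\cE(\phi)$, and that $q^K:=q^{\phi^K}\to q$ in $L^2$. Since $q^K$ is bounded in $H^1$, the convergence is uniform. Hence $\phi^K\to\phi$ uniformly. Moreover, for $v\in\cH$,
\begin{equation}\label{E:delta}
\int\tau v_i^2=v_i(0)^2+\int(1-\psi)(v_i^2)'-\int(\psi'-\tau)v_i^2=v_i(0)^2+o(1)\|v\|_\cH^2 .
\end{equation}

\emph{Step 2: the limit of the form.} Put $y=\beta\cdot\Phi^Kv$. The form associated with $B_K$ is $Q_K(v,w)=R_K(v)+S_K(v,w)$, where
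\begin{align*}
R_K(v)&=\int|v'|^2-2\sum_i\big((Bq^K)_i+\beta_i\tau\big)v_i^2+4\langle B\Phi^Kv,\Phi^Kv\rangle,\\
S_K(v,w)&=\int w'^2-2K\tau w^2+4(K\psi w+y)^2 .
\end{align*}
By Step 1, $R_K\to Q_\beta$ in norm.

The hyperplane $\{w(0)=0\}$ is complementary to the null vector $((\phi^K)',\psi')$. Restricting to it preserves the index and lowers the nullity by one. On this hyperplane $S_K\ge0$, by \eqref{E:picone} for the component $\psi$. The choice $w=-y/K$ is admissible, because $y(0)=0$, and it gives
\[
S_K(v,-y/K)=\int K^{-2}y'^2-2K^{-1}\tau y^2+4(1-\psi)^2y^2=O(K^{-1/2})\|v\|_\cH^2 .
\]
Hence the quadratic form $\widetilde Q_K(v)=\min_{w(0)=0}Q_K(v,w)$ converges in norm to $Q_\beta$. Since $Q_K(0,w)$ is coercive on $\{w(0)=0\}$, the form $\widetilde Q_K$ has the same index and nullity as the restriction of $Q_K$ to the hyperplane. Finally, $Q_\beta$ is nondegenerate and is a coercive form plus a compact form. So all forms near it are nondegenerate with index $m$.
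\end{proof}

\begin{Lemma}\label{L:moves}
Suppose that the chain $B$ has $\Mor=m$ and a simple zero eigenvalue. Choose a sign $\pm$ and a component $j$. A new component can be added in either of the following ways.
\begin{enumerate}
\item[(a)] If $j$ is an end of the chain, the new component is attached to $j$ by a coupling of sign $\pm$.
\item[(b)] If $l$ is a neighbor of $j$, the new component is inserted between them. Its coupling to $j$ has sign $\pm$, and its coupling to $l$ has sign $\mp\operatorname{sgn}B_{jl}$.
\end{enumerate}
The new chain is positive definite, has a simple zero eigenvalue, and retains the other couplings. It has $\Mor=m+1$ for the sign $+$, and $\Mor=m$ for the sign $-$.
\end{Lemma}

\begin{proof}
Let $\beta_j=\pm t$ with $t>0$. In case (b) let $\beta_l=-B_{jl}/\beta_j$. Let all other entries of $\beta$ vanish. After reordering, $B_K$ is tridiagonal with the stated signs.

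Write $v=t^{-1/2}s\,\phi'+\hat v$ with $\hat v_j(0)=0$. As $t\to\infty$, the form $Q_\beta$ in the variables $(s,\hat v)$ converges in norm to
\[
Q(\hat v)\mp2\phi_j'(0)^2s^2 .
\]
On $\{\hat v_j(0)=0\}$ the form $Q$ is nondegenerate with index $m$. Fix a large $t$ and apply Proposition \ref{P:insert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}(iii)]
Let $m_0=\min(m,p)$, so that $p/2\le m_0\le p$. Start from a chain with $p-m_0$ couplings, all negative. By part (i) it has $\Mor=0$ and a simple zero eigenvalue.

Apply move (b) with the sign $+$ to each of its edges. Every edge becomes two positive edges, and the index rises by one each time. Next apply move (a) with the sign $+$ a total of $2m_0-p$ times. The result is a chain with $p$ couplings, all positive, and $\Mor=m_0$.

Applied to a positive edge, move (b) produces one positive edge and one negative edge. By choosing $j$ and the sign, we may put the negative edge on either side, and independently raise the index by $0$ or by $1$. We can thus insert the $n-1-p$ negative edges in the prescribed positions. Since $0\le m-m_0\le n-1-p$, we can do so while raising the index to $m$.
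\end{proof}

\section{Counting unstable eigenvalues for moderate coupling}\label{S:count}

Assume that $\sigma\le1/16$. Put $k_i=\sqrt{b_i}$ and $r_i=k_iq_i$. Write $\gamma_{ij}=B_{ij}/(k_ik_j)$ for neighbors $i,j$; sums over $j$ below run over the neighbors of $i$. The matrix $(B_{ij}/(k_ik_j))$ has eigenvalues at least $1-\sigma$, so $B$ is positive definite. Equation \eqref{E:ode} becomes
\[
\phi_i''+2k_i\phi_i(r_i+h_i)=0,\qquad h_i=\sum_j\gamma_{ij}r_j .
\]
Without coupling, $\phi_i=T(k_ix)$ and $r_i=k_iS(k_ix)$, where $T=\tanh$ and $S=1-T^2$.

Rescaling $x$ multiplies all the $k_i$ by a common factor. It leaves unchanged the $L^1$ norms of $r_i-k_iS(k_i\cdot)$ and of $xr_i'$. We work with these norms because they do not see the ratios $k_i/k_j$. Define
\[
\Lambda=\max_i\|xr_i'\|_1<\infty,\qquad\epsilon=\sigma\Lambda,
\]
so that $\|xh_i'\|_1\le\epsilon$. We use the elementary bound $T(x)^2\le0.583\,x$. The maximum of $T^2/x$ is $0.5825\ldots$, attained where $\sinh2x=4x$.

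\subsection{Estimating the profile}

\begin{Lemma}\label{L:profile}
We have $\Lambda\le16/13$ and $\epsilon\le1/13$. Fix $i$, rescale so that $k_i=1$, and drop the index. Put $\eta=\phi'-r$ and $E=\|\eta\|_\infty$. Then $E\le0.583(1+E)\epsilon$, and in particular $E\le0.047$. Moreover,
\[
|\phi-T|\le ET,\qquad\|r-S\|_1\le\epsilon,\qquad|r'-S'|\le2E(2+E)\,x .
\]
\end{Lemma}

\begin{proof}
The function $\eta$ satisfies $\eta'=2\phi(\eta-h)$. With $\theta(x)=2\int_0^x\phi$, boundedness of $\eta$ gives
\begin{equation}\label{E:eta}
\eta(x)-h(x)=\int_x^\infty e^{\theta(x)-\theta(y)}h'(y)\,dy .
\end{equation}
By Fubini's theorem,
\[
\|x\eta'\|_1\le\int|h'(y)|\int_0^yx\,\theta'(x)e^{\theta(x)-\theta(y)}\,dx\,dy\le\|xh'\|_1\le\epsilon .
\]
Since $\eta$ vanishes at infinity, also $\|\eta\|_1\le\epsilon$.

Let $\delta=\phi-T$. Then $r-S=-(\phi+T)\delta$ and $\delta'=-(\phi+T)\delta+\eta$. Hence
\[
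|\delta|'\le-(\phi+T)|\delta|+|\eta|,\qquad\delta(0)=0 .
\]
Integration gives $\|r-S\|_1\le\epsilon$. Using $\phi\ge0$ and the integrating factor $\cosh x$ gives $|\delta|\le ET$.

Next, $\phi''=-2\phi\phi'+\eta'$ and $|r'|=2\phi|\phi'|$, so $|\phi'|'\le-|r'|+|\eta'|$. Multiplying by $x$ and integrating, we find
\[
\|xr'\|_1\le\|\phi'\|_1+\epsilon\le\|r\|_1+\|\eta\|_1+\epsilon\le1+3\epsilon .
\]
This holds for every $i$. So $\Lambda\le1+3\sigma\Lambda$, which gives the bounds on $\Lambda$ and $\epsilon$.

Since $\phi\le(1+E)T$, we have $e^{-\theta}\ge S^{1+E}\ge1-(1+E)T^2$. By \eqref{E:eta},
\[
|\eta(x)|\le\int(1-e^{-\theta})|h'|\le0.583(1+E)\epsilon .
\]
Thus $E\le0.583/(13-0.583)<0.047$.

Finally, $r'=-2\phi(1-\phi^2+\eta)$. Write $\phi^2+\phi T+T^2=\alpha T^2$, where $0\le\alpha\le3.15$. Then
\[
|r'-S'|\le2ET\big(|1-\alpha T^2|+1+E\big).
\]
If $\alpha T^2\le1$, use $T\le x$. Otherwise the right side equals $2E(\alpha T^3+ET)$, and $\alpha T^3\le3.15\cdot0.583\,x<2x$.
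\end{proof}

\subsection{Estimating the interaction of two components}

Define
\[
I_{ij}=\int r_i'r_j',\qquad I_0(\kappa)=\kappa^2\int S'(x)S'(\kappa x)\,dx .
\]
If $k_i=1$ and $k_j=\kappa$, then $I_0(\kappa)$ is the value of $I_{ij}$ without coupling.

\begin{Lemma}\label{L:I}
For $\kappa\ge1$ we have $I_0(\kappa)\ge\frac8{15}\min(\kappa,2)$. Also $I_0(1)=\frac8{15}$ and $I_0(\infty)=2$. If $k_i=1$ and $k_j=\kappa$, where $j=i$ is allowed, then
\begin{equation}\label{E:I}
|I_{ij}-I_0(\kappa)|\le2E(2+E)\Lambda+2\epsilon\le0.391 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $W=-S'=2TS$. Then
\[
I_0(\kappa)=\int\frac{W(x/\kappa)}{x/\kappa}\,xW(x)\,dx .
\]
Since $W(x)/x$ decreases from $2$ and $\int xW=1$, the function $I_0$ increases to $2$. Integrating by parts and substituting $u=T(x)$ gives
\[
I_0(1)=\int_0^1(2-6u^2)(1-u^2)\,du=\frac8{15},\qquad I_0(2)=2\int_0^1(2-6u^2)\frac{(1-u^2)^2}{(1+u^2)^2}\,du=64-20\pi>\frac{16}{15}.
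\]
The function $xW'/W=2x/\sinh2x-2xT$ is decreasing, so $W(e^t)$ is log-concave in $t$. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. Hence $I_0(e^s)=e^{2s}\int_\R W(e^t)W(e^{t+s})e^t\,dt$ is log-concave in $s$. This gives $I_0(\kappa)\ge\frac8{15}\kappa$ on $[1,2]$.

For \eqref{E:I}, write
\[
I_{ij}-I_0(\kappa)=\int(r_i'-S')\,r_j'-\int S''\,\big(r_j-\kappa S(\kappa\,\cdot)\big).
\]
Now apply Lemma \ref{L:profile} and $\|S''\|_\infty=2$.
\end{proof}

For a scalar function $\xi\in H^1_0$ put
\[
\|\xi\|_{(i)}^2=\int\phi_i^2\big((\xi/\phi_i)'\big)^2+\tfrac{15}4(k_i\phi_i\xi)^2,\qquad J_{ij}=\sup_{\xi\ne0}\ \frac{\big(\int r_j'\,k_i\phi_i\xi\big)^2}{\|\xi\|_{(i)}^2}.
\]
By \eqref{E:dir}, $Q(\xi)\ge\sum_i\|\xi_i\|_{(i)}^2$ for $\xi\in\cH_0$.

\begin{Lemma}\label{L:J}
For all neighbors $i,j$ we have $I_{ij}>\frac14(J_{ij}+J_{ji})$.
\end{Lemma}

\begin{proof}
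Both sides scale in the same way, so we may assume that $k_i=1$ and $k_j=\kappa\ge1$. By Lemma \ref{L:I} and scaling, $\|r_l'\|_2^2\le0.925\,k_l^3$ for every $l$. The Cauchy-Schwarz inequality then gives
\[
J_{ji}\le0.247,\qquad J_{ij}\le0.247\,\kappa^3 .
\]

We also need a bound on $J_{ij}$ that is uniform in $\kappa$. Write $\phi=\phi_i$ and $z=\xi/\phi$. Then
\[
\phi^2z'^2+\tfrac{15}4\phi^4z^2+\tfrac34(\phi z^2)'=\big(\phi z'+\tfrac34z\big)^2+\big(\tfrac34\phi'+\tfrac{15}4\phi^4-\tfrac9{16}\big)z^2 .
\]
This is nonnegative, because $\phi'\ge0.953-\phi^2$ and $\frac{15}4\phi^4-\frac34\phi^2\ge-\frac3{80}$. Integration over $(x,\infty)$ gives $\frac34\phi(x)z(x)^2\le\|\xi\|_{(i)}^2$. Since $\phi\le1.047\,T$ and $T^3\le x^2$,
\[
(\phi\xi)^2=\phi^4z^2\le\tfrac43(1.047)^3x^2\,\|\xi\|_{(i)}^2 .
\]
Therefore $J_{ij}\le\frac43(1.047)^3\Lambda^2\le2.32$.

For $1\le\kappa\le2$ it suffices to show that
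\[
\tfrac14(0.247)(1+\kappa^3)<\tfrac8{15}\kappa-0.391 .
\]
The left side is convex and the right side is affine, so we need only check the endpoints. There $0.124<0.142$ and $0.556<0.675$. For $\kappa\ge2$ we have $\frac14(2.32+0.247)<0.642<0.675<I_{ij}$.
\end{proof}

\subsection{Completing the count}

\begin{proof}[Proof of Theorem \ref{T:count}]
Every element of $\cH$ is uniquely of the form $a\phi'+\xi$, with $a\in\R^n$ and $\xi\in\cH_0$. Put $t_i=a_i-a_{i+1}$. From \eqref{E:jacobi}, and from $Q(\phi',a\xi)=0$, we obtain
\[
Q(a\phi')=-\sum_i\gamma_it_i^2I_{i,i+1},\qquad Q(a\phi',\xi)=-2\sum_i\sum_j\gamma_{ij}(a_j-a_i)\int r_j'\,k_i\phi_i\xi_i .
\]
By Lemma \ref{L:J}, every $I_{i,i+1}$ is positive. So $Q$ is negative definite on the space defined by $\xi=0$, $a_1=0$, and $t_i=0$ whenever $c_i<0$. This space has dimension $p$.

Next, minimizing over each $\|\xi_i\|_{(i)}$ and using the Cauchy-Schwarz inequality gives
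\[
2Q(a\phi',\xi)+Q(\xi)\ge-4\sum_i\Big(\sum_j|\gamma_{ij}|\,|a_j-a_i|\,J_{ij}^{1/2}\Big)^2\ge-4\sigma\sum_i|\gamma_i|\,t_i^2\,(J_{i,i+1}+J_{i+1,i}).
\]
Since $4\sigma\le\frac14$, Lemma \ref{L:J} and \eqref{E:dir} show that $Q$ is positive definite on the space defined by $a_1=0$, and $t_i=0$ whenever $c_i>0$. This space has codimension $p+1$. The index is thus at least $p$, the nullity is at least one, and their sum is at most $p+1$. This proves the first assertion.

For the second, take a chain with $n=2$, $k_1=\kappa$, $k_2=1$ and a small coupling $c>0$. Fix $\rho>1$, and put $\beta_1=\rho\kappa$ and $\beta_2=-c/\beta_1$. For $a=(a_1,c^{-1/2}a_2)$,
\[
Q_\beta(a\phi')=-\frac{I_{12}}\kappa\big(c^{1/2}a_1-a_2\big)^2-2\rho\kappa\,\phi_1'(0)^2a_1^2+\frac2{\rho\kappa}\,\phi_2'(0)^2a_2^2 .
\]
As $c\to0$, Lemma \ref{L:profile} and \eqref{E:I} give $\phi_i'(0)\to k_i$ and $I_{12}\to I_0(\kappa)$. Choose $\kappa$ so large that $I_0(\kappa)>2/\rho$. For small $c$ the displayed form is then negative definite.

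Since $\cH_0$ has codimension two and $Q_\beta=Q$ is positive on it, $Q_\beta$ is nondegenerate with index $2$. By Proposition \ref{P:insert}, for large $K$ the matrix $B_K$ is, after reordering, a chain with $n=3$, $p=1$ and $\Mor=2$. For this chain
\[
\sigma=\frac{\rho}{\sqrt{1+\rho^2}}+\frac{|\beta_2|}{\sqrt{1+\beta_2^2}},
\]
which can be made arbitrarily close to $1/\sqrt2$.
\end{proof}

\section{Future Directions}\label{S:future}

The best constant in Theorem \ref{T:count} lies between $1/16$ and $1/\sqrt2$, and we do not know its value. Beyond that constant, Theorem \ref{T:all} lists the possible indices but does not locate the parameters at which the index changes. Validated numerics, with the test of Theorem \ref{T:tail}(ii), could be used to enclose those parameters. Theorems \ref{T:all} and \ref{T:count} concern the symmetric front only, and it would be interesting to know whether asymmetric fronts bifurcate from it where the index changes. Finally, the bound $\lceil p/2\rceil$ uses the planarity of the chain. Its analogue for other coupling graphs is not addressed here.

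\end{document}
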